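\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oq}{Open Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Efficiency of domains with holes]{Beyond Payne--Stakgold: the efficiency of planar domains with many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest possible mean-to-max ratio of the first Dirichlet eigenfunction, and of the torsion function, on planar domains with at most $k$ holes. We show that the sharp bounds $2/\pi$ and $2/3$ for convex domains fail on domains with two holes. Hence the Payne--Stakgold inequality holds for all domains with at most $k$ holes exactly when $k\leq1$. As $k\to\infty$, we prove that in both problems the supremum equals $1-(c_*+o(1))k^{-1/3}$, where $c_*>0$ is given by two cell problems. Asymptotically optimal domains converge to a disk, in which their holes become equidistributed.
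\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^2$ be a bounded domain. Let $u$ be either its positive first Dirichlet eigenfunction or its torsion function, the solution of $-\Delta u=1$ in $H^1_0(\Omega)$. In either case, the \emph{efficiency} of $\Omega$ is the scale-invariant ratio
$$
E(\Omega):=\frac{1}{|\Omega|\,\|u\|_\infty}\int_\Omega u\in(0,1).
$$
Payne and Stakgold \cite{PS} studied this ratio for the eigenfunction, motivated by the design of nuclear reactors, and proved that $E\leq 2/\pi$ on convex domains. The corresponding bound for the torsion function is $E\leq2/3$; see \cite{HLP}. We write $E_*$ for these two constants, which are the values for an infinite strip. Further results on efficiency can be found in \cite{BDDG,BBK,BB}.

Without convexity the picture is very different. Henrot, Lucardesi and Philippin \cite{HLP} showed that the supremum over all domains is $1$ for the torsion function, and van den Berg, Bucur and Kappeler \cite{BBK} did the same for the eigenfunction. The mechanism is that of Cioranescu and Murat \cite{CM}: a fine array of small holes acts as a potential, which flattens $u$.

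It is therefore natural to ask how much efficiency a given topology allows. A \emph{hole} of $\Omega$ is a bounded component of $\R^2\setminus\Omega$, and we set
$$
\mE_k:=\sup\{E(\Omega)\mid \Omega\text{ has at most $k$ holes}\}.
$$
No restriction is placed on the shape or size of the holes. For the eigenfunction, Della Pietra \cite{DP} recently proved that $E(\Omega)<2/\pi$ whenever $\Omega$ has at most one hole, and that $\mE_0=\mE_1=2/\pi$. This leaves two questions: how many holes are needed to break the Payne--Stakgold inequality, and how fast does $\mE_k$ approach $1$? To our knowledge both were open. We answer them in this paper.

\subsection{Domains with two holes}
Our first result shows that the topological hypothesis in \cite{DP} cannot be weakened.

\begin{theorem}\label{thm:two}
For each of the two problems there is a smooth bounded domain $\Omega\subset\R^2$ with exactly two holes such that $E(\Omega)>E_*$.
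\end{theorem}

\subsection{Sharp asymptotics for $\mE_k$}
In Section \ref{sec:cell} we define a bulk constant $\kappa$, common to the two problems, and a line tension $\tau$, which depends on the problem.

\begin{theorem}\label{thm:rate}
For each of the two problems, $\kappa$ and $\tau$ are positive and finite, and
$$
\lim_{k\to\infty}k^{1/3}(1-\mE_k)=c_*:=3(\pi\kappa\tau^2)^{1/3}.
$$
\end{theorem}

\begin{remark}
We do not evaluate $\kappa$ and $\tau$. Lemma \ref{lem:cell} gives $c_*<0.94$ for the torsion function and $c_*<1.07$ for the eigenfunction.
\end{remark}

The proof also describes the domains which achieve this rate.

\begin{theorem}\label{thm:shape}
Let $\Omega_k$ have area $\pi$ and at most $k$ holes, and suppose that $k^{1/3}(1-E(\Omega_k))\to c_*$. Choose one point $p_{k,j}$ in each hole of $\Omega_k$. Then, after translations,
$$
|\Omega_k\triangle B_1|\to0\qquad\text{and}\qquad \frac1k\sum_j\delta_{p_{k,j}}\rightharpoonup\frac1\pi{\bf 1}_{B_1}\,dx .
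$$
\end{theorem}

\subsection{Ideas of the proofs}
In both constructions we choose the function first and the domain afterwards. We build a solution with finitely many logarithmic poles, and let $\Omega$ be a component of its positivity set. Each pole opens a hole. A positive solution is automatically the first eigenfunction, so no perturbation theory for eigenfunctions is needed. This matters because our domains are large and their spectral gaps may be very small.

For Theorem \ref{thm:two} we put one pole of small mass $m$ on the ridge of the solution in a long thin annulus. Its profile is chosen to be positive along the ridge, so that the maximum does not increase, but with very small integral there. To first order, this has the same effect as adding a region of area $m$ on which $u$ equals its maximum.

The exponent in Theorem \ref{thm:rate} comes from two competing losses. Normalize so that $\sup u=1$ and $\Delta u\approx-1$ where $u\approx 1$. Between neighboring holes $u$ must oscillate by about $|\Omega|/k$. The layer along the outer boundary occupies a fraction $|\Omega|^{-1/2}$ of the area. These losses balance when $|\Omega|\sim k^{2/3}$. In the limit they are carried by mutually singular measures, so they add. We identify the boundary term by the blow-up method of Fonseca and M\"uller \cite{FM}. The bulk term is expressed through the limiting density of the holes, as in the work of Buttazzo, Santambrogio and Varchon \cite{BSV} on the optimal location of equal disks. For the matching construction we glue subsolutions, and then replace their Riesz measures by point masses with the same moments. The last device comes from the approximation theory of subharmonic functions \cite{Y}.

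\subsection{Discussion and Open Questions}
The simplest competitors in our two cell problems are the triangular lattice and the one-dimensional boundary layer.

\begin{oq}
Are both inequalities in Lemma \ref{lem:cell} equalities? For the torsion function this would give $c_*=(\frac34\log3)^{1/3}$.
\end{oq}

A honeycomb structure is known to be optimal for the mean-to-max ratio of the distance function, which is the case $p=\infty$ of the $p$-torsion problem \cite{BB}.

\begin{oq}
Is $\mE_k$ attained for every $k\geq2$?
\end{oq}

\section{Preliminaries}

\subsection{Normalization}
We treat the two problems together. Put $\lambda=0$ for the torsion function and $\lambda=1$ for the eigenfunction, and set
$$
f(t)=1-\lambda+\lambda t,\qquad \mL=\Delta+\lambda .
$$
Let $G$ be the fundamental solution with $\mL G=-\delta_0$ given by $-\frac1{2\pi}\log|x|$ if $\lambda=0$ and by the Bessel function $-\frac14Y_0(|x|)$ if $\lambda=1$. We write $N_r(X)$ for the closed $r$-neighborhood of $X$, and $Q_L=(-L/2,L/2)^2$. Constants $c,C>0$ are absolute unless stated otherwise.

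After dilating $\Omega$, and multiplying $u$ by a constant if $\lambda=1$, we may assume that
$$
-\Delta u=f(u)\ \text{ in }\Omega,\qquad \sup u=1 .
$$
We then call $\Omega$ \emph{normalized}, and extend $u$ by zero. We always fix a \emph{marked point} in each hole. Conversely, a positive solution of $-\Delta u=f(u)$ in $\Omega$ which is smooth near $\overline\Omega$ and vanishes on $\partial\Omega$ is the torsion function, respectively a first eigenfunction.

For an open set $X$, let $\mS(X)$ be the class of functions $u\colon X\to[0,1]$ with $\Delta u+f(u)\geq0$ in the sense of distributions. For such functions $u+|x|^2/4$ is subharmonic. We use the upper semicontinuous representative, which satisfies
\begin{equation}\label{eq:mean}
u(x)\leq\fint_{B_r(x)}u+\frac{r^2}{8}.
\end{equation}
Put $W(u):=(1-u){\bf 1}_{\{u>0\}}$. If $\Omega$ is normalized, then $u\in\mS(\R^2)$ and
\begin{equation}\label{eq:deficit}
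1-E(\Omega)=\frac1{|\Omega|}\int_{\R^2}W(u).
\end{equation}

\subsection{Local estimates}
The connectedness of each hole enters through the following lemma.

\begin{lemma}\label{lem:beurling}
There is $c_0>0$ with the following property. If $\Omega$ is normalized and a component of $\R^2\setminus\Omega$ meets both $B_r(x)$ and $\R^2\setminus B_{2r}(x)$, then $u\leq1-c_0+r^2$ a.e.\ in $B_r(x)$.
\end{lemma}

\begin{proof}
The component meets $\partial B_t(x)$ for all $t\in[r,2r]$. By Beurling's projection theorem \cite[Section III.9]{GM}, the harmonic measure of $\partial B_{2r}(x)$ in $\Omega\cap B_{2r}(x)$ is at most $1-c_0$ at points of $\Omega\cap B_r(x)$. Now apply the maximum principle to $u+|\cdot-x|^2/4$.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $Q$ be a square of side at most $1/5$, and let $u$ be of class $\mS$ near $N_1(Q)$. Then
$$
\min\big\{|Q\cap\{u>0\}|,\ |Q\cap\{u=0\}|\big\}\leq C\int_QW(u).
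$$
\end{lemma}

\begin{proof}
Call a square $Q'\subset Q$ of side $r$ \emph{mixed} if both sets have density at least $1/8$ in $Q'$. For $x$ in such a square, \eqref{eq:mean} on $B_{\sqrt2r}(x)$ gives
$$
1-u(x)\geq\frac1{16\pi}-\frac{r^2}4\geq c,
$$
so $\int_{Q'}W(u)\geq c|Q'|$. This proves the lemma if $Q$ is mixed. Otherwise, consider the maximal dyadic subsquares in which the smaller set has density greater than $1/8$. They cover almost all of that set. They are mixed, because by maximality the density is at most $1/2$. Summing over them gives the result.
\end{proof}

\begin{lemma}\label{lem:thick}
If $u\in\mS(B_5(x))$, then $|\{u>0\}\cap B_4(x)|\geq u(x)$.
\end{lemma}

\begin{proof}
Assume $u(x)>0$. Put $x_0=x$ and $r_j=2\sqrt{u(x_j)}$. By \eqref{eq:mean}, the mean of $u$ on $B_{r_j}(x_j)$ is at least $u(x_j)/2$. If $\{u>0\}$ has density less than $1/8$ in this disk, choose a point $x_{j+1}$ in it with $u(x_{j+1})>4u(x_j)$. Since $u\leq1$, the process stops, and $\sum r_j\leq4$. The last disk lies in $B_4(x)$, and $\{u>0\}$ has area at least $\pi r_j^2/8\geq u(x)$ in it.
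\end{proof}

\subsection{Two cell problems}\label{sec:cell}
Consider sequences $L_n\to\infty$ and $u_n\in\mS(B_{L_n})$ such that $u_n(L_n\,\cdot)\to{\bf 1}_{\{x_2<0\}}$ in $L^1(B_1)$. We define
\begin{equation}\label{eq:tau}
\tau:=\inf\ \liminf_{n\to\infty}\frac1{2L_n}\int_{B_{L_n}}W(u_n),
\end{equation}
where the infimum is over all such sequences. By a diagonal argument, it is attained.

Next, consider finite sets $Z\subset Q_L$ and functions $V\geq0$ on $Q_L$ such that $1-\Delta V$ is a nonnegative measure supported in $Z$. We define
\begin{equation}\label{eq:kappa}
F(L):=\inf_{V,Z}\Big(\int_{Q_L}V+\#Z\Big),\qquad \beta:=\limsup_{L\to\infty}\frac{F(L)}{L^2},\qquad\kappa:=\frac{\beta^2}4 .
\end{equation}

Let $U_0(y)$ be $1-y^2/2$ if $\lambda=0$ and $\cos y$ if $\lambda=1$, and let $h$ be its first positive zero. Note that $E_*=\fint_0^hU_0$.

\begin{lemma}\label{lem:cell}
We have $\kappa\leq\frac{\log3}{8\pi}$ and $\tau\leq(1-E_*)h$. The last quantity equals $\sqrt2/3$ if $\lambda=0$ and $\pi/2-1$ if $\lambda=1$.
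\end{lemma}

\begin{proof}
For $\tau$, use the function equal to $1$ for $x_2<0$, to $U_0(x_2)$ for $0\leq x_2\leq h$, and to $0$ for $x_2>h$.

Let $g$ be the Green function of mean zero on the equilateral torus of unit area, so that $\Delta g=1-\delta_0$. By symmetry, the three half-periods and the two triangle centers $\pm q$ are critical points. The Green function of a flat torus has at most five critical points \cite{LW}, so there are no others. In complex notation,
$$
g(z)+g(z+q)+g(z-q)=g(i\sqrt3z),
$$
since both sides have mean zero and the same Laplacian. Letting $z\to0$ gives $g(q)=-\kappa_0$, where $\kappa_0=\frac{\log3}{8\pi}$. In the same way $g=-\frac{\log2}{6\pi}>-\kappa_0$ at the half-periods. Hence $V=t^2(g(\cdot/t)+\kappa_0)$ is admissible, and $\beta\leq t^2\kappa_0+t^{-2}$ for every $t>0$.
\end{proof}

\subsection{Replacing measures by point masses}\label{sec:quad}
Let $\sigma$ be a finite signed measure on a closed square $Q$. A \emph{quadrature} for $\sigma$ is a nonnegative measure $\hat\sigma$, supported on at most $21$ points of $Q$, which agrees with $\sigma$ on all polynomials of degree at most $5$. These polynomials form a space of dimension $21$, so every $\sigma\geq0$ has a quadrature by Carath\'eodory's theorem. A nonzero polynomial which is nonnegative on $Q$ has positive integral. Therefore the moments of Lebesgue measure lie in the interior of the cone of moments of nonnegative measures. It follows that $(1+\psi)\,dx$ has a quadrature whenever $\fint_Q|\psi|$ is less than an absolute constant.

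\begin{lemma}\label{lem:quad}
If $Q$ has side $s\leq1$ and $\hat\sigma$ is a quadrature for $\sigma$, then for all $x\in\R^2$
$$
\fint_{B_s(x)}|G*(\hat\sigma-\sigma)|\leq C|\sigma|(Q)\left[\Big(1+\frac{\dist(x,Q)}s\Big)^{-6}+s^6\right].
$$
\end{lemma}

\begin{proof}
If $\dist(x,Q)\geq2s$, use Taylor's formula and $|D^6G(z)|\leq C(|z|^{-6}+1)$. Otherwise, write $G(z)=-\frac1{2\pi}\log(|z|/s)-\frac1{2\pi}\log s+O(1)$ for $|z|\leq5s$. The constant term cancels because the masses agree, and the first term has bounded averages.
\end{proof}

\section{Domains with two holes}

We work on the strip $S=\R\times[-2,2]$, with coordinates $z=(x,y)$ and the flat metric $e^{2\varrho y}|dz|^2$, where $\varrho$ is small. If $\varrho=1/R>0$, then $z\mapsto Re^{(y+ix)/R}$ identifies $S/(2\pi R\,\mathbb Z)$ isometrically with a planar annulus. Our equation becomes
\begin{equation}\label{eq:strip}
\Delta u+e^{2\varrho y}f(u)=0,
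\end{equation}
and its linear part is $\mL_\varrho=\Delta+\lambda e^{2\varrho y}$.

\subsection{Choosing the pole}
Put $p(x)=(25+x^2)^{-1}$ and
$$
\|\psi\|_*=\sup_S\frac{|\psi|+|\nabla\psi|}{p}.
$$
Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$.

\begin{lemma}\label{lem:pole}
For every $\delta>0$ and all sufficiently small $\varrho\geq0$ there are real solutions of $\mL_\varrho\phi_\varrho=-\delta_0$ in $S$ such that:
\begin{enumerate}
\item $\phi_\varrho+\frac{\chi}{2\pi}\log|z|$ is of class $C^1$, has finite norm $\|\cdot\|_*$, and depends continuously on $\varrho$ in this norm;
\item $\phi_\varrho(x,0)\geq\frac\delta2p(x)$, and $\int_\R\phi_0(x,0)\,dx\leq4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_\varrho$ be the pullback of $G$ by a local isometry sending $0$ to $0$. Then $\mL_\varrho(\chi\Gamma_\varrho)=-\delta_0-r_\varrho$, where $r_\varrho\in C_c^\infty(B_1)$ depends smoothly on $\varrho$. To solve $\mL_\varrho\psi=r_\varrho$, take the Fourier transform in $x$ and consider
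$$
\hat\psi''+(\lambda e^{2\varrho y}-\xi^2)\hat\psi=\hat r_\varrho,\qquad \hat\psi'(\pm2)=\pm i\hat\psi(\pm2).
$$
For real $\xi$ the homogeneous problem has only the zero solution. Indeed, multiplying by the conjugate and taking imaginary parts shows that the Cauchy data vanish at $y=\pm2$. The inverse is smooth in $(\xi,\varrho)$, and is bounded on $L^2$ for large $|\xi|$ by coercivity. Its derivatives therefore grow at most polynomially in $\xi$. So $\psi$ is smooth and of Schwartz class in $x$, and $\Phi_\varrho=\chi\Gamma_\varrho+\operatorname{Re}\psi$ is a fundamental solution satisfying (1).

We next correct the values on the axis. Let $c_\varrho(\xi,y)$ solve the homogeneous ordinary differential equation with Cauchy data $(1,0)$ at $y=0$. It is $O(e^{3|\xi|})$ for $|y|\leq 2$, together with its derivatives. Given $g\colon\R\to\R$, let $H_\varrho g$ have Fourier transform $\hat g\,c_\varrho$. We use this when $g$ is the convolution of a function in $C_c(\R)$ with a Gaussian, and when $g=p$, for which $\hat p=\frac\pi5e^{-5|\xi|}$. In both cases $\mL_\varrho H_\varrho g=0$ and $H_\varrho g(\cdot,0)=g$. Two integrations by parts in $\xi$ show that $\|H_\varrho g\|_*<\infty$, with continuous dependence on $\varrho$ in this norm.

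By truncating $-\Phi_0(\cdot,0)$ near its pole and cutting it off far away, we find $g_0\in C_c(\R)$ with
$$
\Phi_0(\cdot,0)+g_0\geq-\delta p,\qquad\int_\R|\Phi_0(\cdot,0)+g_0|\leq\delta .
$$
Let $g$ be the convolution of $g_0$ with a Gaussian so narrow that $|g-g_0|\leq\delta p$. Set $\phi_\varrho=\Phi_\varrho+H_\varrho(g+3\delta p)$. Then $\phi_0(\cdot,0)\geq\delta p$, and its integral is at most $\delta+4\delta\pi/5$. Now (2) follows from (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
Let $U_\varrho(y)$ solve \eqref{eq:strip} with $U_\varrho(0)=1$ and $U_\varrho'(0)=0$. For small $\varrho$ we have $U_\varrho\leq1-cy^2$ on $[-2,2]$. There $U_\varrho$ has exactly two zeros $h_\pm$, which are simple and close to $\pm h$. For $\varrho=1/R$ and $m\geq0$, put
$$
u=U_\varrho-m\sum_{n\in\mathbb Z}\phi_\varrho(x+2\pi Rn,y),\qquad\Omega=\{u>0\}\subset S/(2\pi R\,\mathbb Z).
$$
In the rest of the proof, constants may depend on $\delta$ but not on $\varrho$ or $m$.

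By Lemma \ref{lem:pole}, $\phi_\varrho$ is positive on a fixed strip $\{|y|\leq y_0\}$, and $\phi_\varrho\geq-Cp$ everywhere. Hence $u\leq1$ for small $m$. For small $m>0$, the zero set of $u$ consists of three smooth curves. Two of them are graphs $y=h_\pm+O(mp(x))$ over $|x|\leq\pi R$. The third surrounds the pole and lies in $\{|z|\leq e^{-c/m}\}$, where $u$ is strictly increasing along rays. Thus $\Omega$ is a smooth planar domain with two holes, and it suffices to show that
$$
D(\varrho,m):=\int_\Omega(u-E_*)e^{2\varrho y}\,dx\,dy>0 .
$$

The integral $\int_{h_-}^{h_+}(U_\varrho-E_*)e^{2\varrho y}dy$ is a smooth function of $\varrho$ which vanishes at $0$. It is even, because $U_{-\varrho}(y)=U_\varrho(-y)$. Hence $D(\varrho,0)=2\pi R\cdot O(\varrho^2)=O(\varrho)$. Write $\bar\phi_\varrho(y)=\int_\R\phi_\varrho\,dx$. Expanding in $m$, and noting that the contribution of the small hole is exponentially small, we find
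$$
D(\varrho,m)=O(\varrho)+mI(\varrho)+O(m^2),
$$
where
$$
I(\varrho)=-\int_{h_-}^{h_+}\bar\phi_\varrho\,e^{2\varrho y}dy+E_*\sum_\pm\frac{\bar\phi_\varrho(h_\pm)e^{2\varrho h_\pm}}{|U_\varrho'(h_\pm)|}
$$
is continuous at $\varrho=0$. We have $\bar\phi_0''+\lambda\bar\phi_0=-\delta_0$ and $0\leq\bar\phi_0(0)\leq4\delta$. So on $[-h,h]$ the even part of $\bar\phi_0$ differs from $-\frac12|U_0'|$ by at most $4\delta$. It follows that $I(0)\to1-E_*>0$ as $\delta\to0$. Choosing first $\delta$, then $m$, and finally $\varrho$ small gives $D(\varrho,m)>0$. \qed

\section{Upper bounds for $\mE_k$}

\subsection{The order of the deficit}

\begin{proposition}\label{prop:order}
Let $\Omega$ be normalized, with at most $k\geq1$ holes. There is a finite union of squares $\Omega^\sharp$ such that
\begin{equation}\label{eq:coarse}
\Per(\Omega^\sharp)+|\Omega^\sharp\triangle\Omega|\leq C\int W(u).
\end{equation}
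Moreover,
\begin{equation}\label{eq:twolosses}
1-E(\Omega)\geq c\min\{1,|\Omega|^{-1/2}\},\qquad 1-E(\Omega)\geq c\min\{1,|\Omega|/k\}.
\end{equation}
In particular, $1-\mE_k\geq ck^{-1/3}$.
\end{proposition}

\begin{proof}
Take a grid of side $1/10$, and let $\Omega^\sharp$ be the union of the squares in which $\Omega$ has density greater than $1/2$. Lemma \ref{lem:mixed} bounds $|\Omega^\sharp\triangle\Omega|$. The two squares adjacent to an edge of $\partial\Omega^\sharp$ lie in a square of side $1/5$ on which $\int W(u)\geq c$, by the same lemma. This proves \eqref{eq:coarse}.

If $1-E(\Omega)$ is less than a small absolute constant, then $|\Omega^\sharp|\geq|\Omega|/2$ by \eqref{eq:deficit}. The isoperimetric inequality then gives $|\Omega|^{1/2}\leq C\int W(u)$, which is the first bound in \eqref{eq:twolosses}.

For the second, let $r^2=\min\{c_0/2,|\Omega|/(8\pi k)\}$. The points of $\Omega$ at distance greater than $2r$ from all marked points form a set of area at least $|\Omega|/2$. Let $x$ be such a point. If $B_r(x)\not\subset\Omega$, then Lemma \ref{lem:beurling} applies, and $W(u(x))\geq c_0/2$. If $B_r(x)\subset\Omega$, then $v=1-u$ solves $\mL v=1$ in $B_r(x)$, and testing with a bump function gives $\fint_{B_r(x)}v\geq cr^2$. In both cases
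$$
W(u(x))+\fint_{B_r(x)}W(u)\geq cr^2 .
$$
Integrating in $x$ gives $\int W(u)\geq cr^2|\Omega|$.
\end{proof}

\subsection{The boundary term and the bulk term}
For $\eps>0$, define the measure $\mu_{u,\eps}(B)=\eps\int_{B/\eps}W(u)$.

\begin{lemma}\label{lem:surface}
Let $X$ be open, $\eps_n\to0$ and $u_n\in\mS(X/\eps_n)$. Suppose that $u_n(\cdot/\eps_n)\to{\bf 1}_A$ in $L^1_{\rm loc}(X)$, where $A$ has finite perimeter in $X$, and that $\mu_{u_n,\eps_n}\rightharpoonup\mu$ locally in $X$. Then $\mu\geq\tau\mH^1\lfloor\partial^*A$ in $X$.
\end{lemma}

\begin{proof}
We use the theorems of Besicovitch and De Giorgi \cite[Theorems 2.22 and 3.59]{AFP}. At $\mH^1$-a.e.\ $x\in\partial^*A$, the density of $\mu$ with respect to $\mH^1\lfloor\partial^*A$ is $\lim_{r\to0}\mu(B_r(x))/2r$, and the blow-ups of $A$ converge to a half-plane. Choose $r_i\to0$ with $\mu(\partial B_{r_i}(x))=0$, and then $n(i)\to\infty$ sufficiently fast. After rigid motions, the functions $u_{n(i)}$ on the disks of radius $r_i/\eps_{n(i)}$ about $x/\eps_{n(i)}$ are admissible in \eqref{eq:tau}. The corresponding quotients converge to the density, which is therefore at least $\tau$.
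\end{proof}

\begin{lemma}\label{lem:bulk}
For all $L,\delta>0$ there is $\ell_0>0$ with the following property. If $\Omega$ is normalized, $\ell<\ell_0$, and $Q$ is an open square of side $L\ell$ with $|Q\cap\Omega|\geq|Q|/2$, then
$$
\ell^{-4}\int_QW(u)+\#\{\text{marked points in }Q\}\geq F(L)-\delta .
$$
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence $\ell_n\to0$, with $Q=Q_{L\ell_n}$. Put $V_n=\ell_n^{-2}(1-u_n(\ell_n\,\cdot))$ and $D_n=Q_L\cap\ell_n^{-1}\Omega_n$. The first term in the inequality is then $\int_{D_n}V_n$. We have $V_n\geq0$ and $\Delta V_n\leq1$ in $Q_L$, and $\Delta V_n=1-\lambda\ell_n^2V_n$ in $D_n$.

By Chebyshev's inequality, $V_n$ is uniformly bounded on a subset of $Q_L$ of area $L^2/4$. So it does not tend to $+\infty$ locally uniformly along any subsequence. By compactness of superharmonic functions \cite[Theorem 3.2.12]{H}, a subsequence converges in $L^1_{\rm loc}$ to some $V\geq0$ with $\Delta V\leq1$. We may also assume that the rescaled marked points in $Q_L$ are constant in number and converge. Let $Z$ be the set of their limits in $Q_L$.

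Let $\overline{B_{2r}(y)}\subset Q_L\setminus Z$. If $B_r(y)\not\subset D_n$ for infinitely many $n$, then Lemma \ref{lem:beurling} gives $V_n\geq c_0\ell_n^{-2}-r^2$ on $B_r(y)$ for these $n$, once they are large. This contradicts the convergence. So every compact subset of $Q_L\setminus Z$ is eventually contained in $D_n$. Hence $\Delta V=1$ away from $Z$, and $\int_{Q_L}V\leq\liminf\int_{D_n}V_n$. This contradicts the definition of $F(L)$.
\end{proof}

\subsection{The sharp bound}
From now on $\eps=k^{-1/3}$.

\begin{proposition}\label{prop:liminf}
Along a sequence $k\to\infty$, let $\Omega_k$ be normalized with at most $k$ holes and marked points $p_{k,j}$. Suppose that
$$
\eps^2|\Omega_k|\to a\in(0,\infty),\qquad\eps\int W(u_k)\to m<\infty .
$$
Then $m\geq2\tau\sqrt{\pi a}+\kappa a^2$. Suppose in addition that $\tau,\kappa>0$ and that equality holds. Then, along a subsequence and after translations, $\eps\Omega_k$ converges in $L^1$ to a disk of area $a$, and $\nu_k=\frac1k\sum_j\delta_{\eps p_{k,j}}$ converges to the uniform probability measure on this disk.
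\end{proposition}

\begin{proof}
By \eqref{eq:coarse}, the sets $\eps\Omega_k^\sharp$ have bounded area and perimeter. Their indicator functions differ from ${\bf 1}_{\eps\Omega_k}$ and from $u_k(\cdot/\eps)$ by $o(1)$ in $L^1(\R^2)$. Let $a_1\geq a_2\geq\cdots$ be the areas of $\eps\Omega_k^\sharp$ in the squares of the unit grid. The Sobolev inequality on each square gives $\sum\sqrt{a_j}=O(1)$. So $\sum_{j>N}a_j=O(1/N)$, uniformly in $k$.

Pass to a subsequence, and group together the squares which stay at bounded distance from each other. Compactness in $BV$ gives at most countably many mutually diverging sequences of translations, along which $\eps\Omega_k^\sharp$ converges locally to sets $A_i$ of finite perimeter with $\sum|A_i|=a$. Let $\mu^i$ and $\nu^i$ be the corresponding local limits of $\mu_{u_k,\eps}$ and $\nu_k$. Then $\sum\mu^i(\R^2)\leq m$ and $\sum\nu^i(\R^2)\leq1$. Denote by $w_i$ and $\rho_i$ the densities of their absolutely continuous parts.

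Fix $i$, a disk $B$, and $L,t>0$. Put $\ell=t\sqrt\eps$, and tile the plane by squares of side $\eps L\ell$. Each has area $t^2L^2\eps^3$. By the $L^1$ convergence and the Lebesgue density theorem, the squares in $B$ in which $\eps\Omega_k$ has density at least $1/2$ have total area at least $|A_i\cap B|-o(1)$. By Lemma \ref{lem:bulk}, the measure $\mu_{u_k,\eps}+t^4\nu_k$ gives each of them mass at least $t^4\eps^3(F(L)-o(1))$. Summing, letting $k\to\infty$, and taking the upper limit in $L$, we get
$$
(\mu^i+t^4\nu^i)(\overline B)\geq\beta t^2|A_i\cap B| .
$$
So, almost everywhere on $A_i$, we have $w_i+t^4\rho_i\geq\beta t^2$ for all $t$. This means that $w_i\rho_i\geq\kappa$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\sum_i\int_{A_i}w_i\geq\Big(\sum_i\int_{A_i}w_i\Big)\Big(\sum_i\int_{A_i}\rho_i\Big)\geq\kappa a^2 .
\end{equation}
Lemma \ref{lem:surface} bounds the singular part of $\mu^i$ from below. Thus
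$$
m\geq\tau\sum_i\Per(A_i)+\kappa a^2\geq2\tau\sum_i\sqrt{\pi|A_i|}+\kappa a^2\geq2\tau\sqrt{\pi a}+\kappa a^2 .
$$
In the case of equality, only one of the $A_i$ has positive area, and it is a disk. Equality in \eqref{eq:cs} forces $\rho_i=1/a$ on this disk. This accounts for all of the area and for all of the mass of $\nu_k$.
\end{proof}

\section{Lower bounds for $\mE_k$}

This section is devoted to the following construction. Theorems \ref{thm:rate} and \ref{thm:shape} are deduced at the end.

\begin{proposition}\label{prop:limsup}
For every $a>0$,
$$
\limsup_{k\to\infty}k^{1/3}(1-\mE_k)\leq2\tau\sqrt{\pi/a}+\kappa a .
$$
\end{proposition}

\subsection{Choosing the boundary layer}

\begin{lemma}\label{lem:layer}
For every $\delta\in(0,1/10)$ there are $\gamma,\Lambda,l>0$ with the following property. If $P$ is a regular polygon with sufficiently many sides, each of length $l$, then there is a $\Lambda$-Lipschitz function $u\colon\R^2\to[-\gamma,1]$ such that:
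\begin{enumerate}
\item $u=1$ on $P$, and $u=-\gamma$ outside $N_\Lambda(P)$;
\item $\Delta u\geq-1$ in $\R^2$, and $\Delta u+f(u)\geq0$ in $\{u>-\gamma\}$;
\item $\int_{\{u>-\gamma\}}(1-u)\leq(\tau+C\delta)\Per(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove this with $\Delta$ replaced by $(1+\delta)^{-1}\Delta$ in (2), and then to dilate by $\sqrt{1+\delta}$.

\emph{Step 1: cutting out a rectangle.} Take a sequence attaining \eqref{eq:tau} as a limit. We denote its terms by $w\in\mS(B_L)$, and $o(\cdot)$ refers to $L\to\infty$ with $\delta$ fixed. By Lemma \ref{lem:surface}, any limit of $\mu_{w,1/L}$ in $B_1$ is concentrated on the horizontal diameter. By averaging, we can therefore choose $t_\pm\in(\delta L/3,\delta L/2)$ such that the top and bottom sides $T_\pm$ of
$$
T=\big(-(1-\delta)L,(1-\delta)L\big)\times(-t_-,t_+)
$$
satisfy
$$
\omega:=\int_{N_{10}(T_+)}W(w)=o(1),\qquad\int_{N_{10}(T_+)}w+\int_{N_{10}(T_-)}(1-w)=o(L).
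$$
Put $\eta=(\sqrt\omega+1/L)/L$, so that $\eta=o(1/L)$ and $\omega/\eta=o(L)$.

We claim that $T_+\cap\{w\geq\eta\}$ is covered by $o(L)$ unit disks. Consider the squares of a grid of side $1/5$ which meet $N_4(T_+)$. Since ${\bf 1}_{\{w>0\}}=w+W(w)$, the set $\{w>0\}$ has density greater than $1/2$ in only $o(L)$ of them. If $x\in T_+$ is at distance greater than $4$ from these squares and $w(x)\geq\eta$, then Lemmas \ref{lem:mixed} and \ref{lem:thick} give $\int_{B_5(x)}W(w)\geq c\eta$. Such points are covered by $C\omega/\eta$ unit disks, which proves the claim.

\emph{Step 2: closing it up.} Let $K$ be the union of $T_+\cap\{w\geq\eta\}$ and the other three sides of $T$. Choose a bounded open set $D$ with real-analytic boundary which contains the compact set
$$
Y=\big(\overline T\cap\{w\geq\eta\}\big)\cup N_3(K)
$$
and satisfies $|D\setminus Y|\leq1$. Let $U\in H_0^1(D)$ be the largest function with $0\leq U\leq1$ and $\Delta U+(1+\delta)f(U)\geq0$ in $D$. It is obtained by monotone iteration from the constant $1$, solving at each step the linear obstacle problem with upper obstacle $1$. In particular $U\in W^{2,q}(D)$ for all $q<\infty$, and
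$$
-\Delta U=(1+\delta)f(U){\bf 1}_{\{U<1\}} .
$$
Let $b(|x|)$ be the radial solution of $\Delta b+(1+\delta)f(b)=0$ with $b(0)=1$. It decreases to $-1/5$ before $|x|=3$. Comparison with translates of $b$, cut off at its first zero, shows that $U=1$ on $K$.

Extend $U$ by zero. We claim that
\begin{equation}\label{eq:compare}
U\geq w-C(\delta)\eta\quad\text{in }T .
\end{equation}
On $X=T\cap D\cap\{U<1\}$ we have $\mL(w-U)\geq0$, and on $\overline T\setminus X$ we have $w-U\leq\eta$. If $\lambda=0$, the maximum principle gives \eqref{eq:compare}.

If $\lambda=1$, the first Dirichlet eigenvalue of $X$ is at least $1+\delta$. Otherwise we could increase $U$ by adding a small multiple of the first eigenfunction of a relatively compact subdomain. So $-\Delta\psi-\psi=1$ has a solution $0\leq\psi\in H^1_0(X)$. Testing with $\varphi^2\psi$, where $\varphi=\exp(-\sqrt{\delta/2}\,|x-x_0|)$, gives $\frac\delta2\int\varphi^2\psi^2\leq\int\varphi^2\psi$. Hence $\|\psi\|_{L^2(B_1(x_0))}\leq C(\delta)$ for every $x_0$. The local bound for subsolutions gives $\psi\leq C(\delta)$. Since $\mL(1+\psi)=0$ in $X$, the maximum principle for $(w-U)/(1+\psi)$ proves \eqref{eq:compare}.

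By \eqref{eq:compare} and Step 1,
\begin{equation}\label{eq:block}
\int_{D\cap\{x_2>-t_-\}}(1-U)\leq\int_TW(w)+C\delta L+o(L)\leq(2\tau+C\delta)L
\end{equation}
for large $L$. Here the term $C\delta L$ accounts for the vertical sides of $T$. We now fix such a large $L$.

Discard the components of $D$ on which $U\equiv0$. On the others $U>0$, and $\nabla U\neq0$ on $\partial D$ by Hopf's lemma. Since $\partial D$ is analytic, $U$ continues across it as a solution, which is negative just outside $D$. For small $\gamma\in(0,1/5)$, let $\hat U$ equal this continuation down to the level $-\gamma$, and $-\gamma$ beyond. We choose $\gamma$ so that $|\{\hat U>-\gamma\}\setminus D|\leq1$. Similarly, let $\hat b$ equal $b$ until it reaches $-\gamma$, and $-\gamma$ afterwards.

\emph{Step 3: assembling.} Let the sides of $P$ have the length of $T_-$. Place a copy of $\hat U$ on each side, with $T_-$ along that side and $T$ outside $P$. Let $u$ be the maximum of these copies and of
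$$
\hat b(\dist(x,P))=\sup_{z\in P}\hat b(|x-z|).
$$
Then (1) holds, and (2) holds because a continuous supremum of subsolutions is a subsolution. The set $N_3(P)\setminus P$ is covered by the copies of $D$. In each copy, the part of $D\cap\{x_2\leq-t_-\}$ outside $P$ has area at most $C$. So (3) follows by summing \eqref{eq:block} over the sides.
\end{proof}

\subsection{Choosing the bulk pattern}

\begin{lemma}\label{lem:pattern}
Let $\delta\in(0,1/10)$. For all large $L$ there are a square $Q'\subset Q_L$ and a function $V\geq0$, compactly supported in $Q_L$, with the following properties. The square $Q'$ contains $Q_{L-4L^{3/4}}$, the measure $1-\Delta V$ is nonnegative, its restriction to $Q'$ is supported in a finite set $Z$, and
$$
\int V+\#Z\leq(\beta+\delta)L^2 .
$$
\end{lemma}

\begin{proof}
Take a pair $(V_0,Z)$ in \eqref{eq:kappa} which satisfies the last inequality. Consider concentric square frames of width $6$ whose points have distance between $L^{3/4}$ and $2L^{3/4}$ from $\partial Q_L$. One of them contributes at most $CL^{5/4}$ to $\int V_0+\#Z$. In the middle third of this frame, choose a concentric square contour $\partial Q'$ at distance at least $L^{-2}$ from $Z$.

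For $x\in\partial Q'$, the measure $1-\Delta V_0$ has mass at most $C(1+\int_{B_2(x)}V_0)$ in $B_1(x)$. The Riesz representation formula then gives $V_0(x)\leq CL^{5/4}\log L$. Let $d=\dist(\cdot,\R^2\setminus Q_{L-2})$. Then $\Delta(d^2/4)\leq1$, and $d^2/4\geq cL^{3/2}>V_0$ near $\partial Q'$. So we may take $V=V_0$ in $Q'$ and $V=\min\{V_0,d^2/4\}$ outside $Q'$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limsup}}
Fix $a$ and $\delta$. We shall choose $\theta>0$ small, then $L$ large, then $\zeta>0$ small, and finally let $k\to\infty$. We write $C_1$ for constants which depend only on $a$ and $\delta$.

\emph{Step 1: the approximate solution.} Take $P$ and $u$ from Lemma \ref{lem:layer}, with $|P|=(a+o(1))\eps^{-2}$. Then $\Per(P)=(2\sqrt{\pi a}+o(1))/\eps$. Take $V$ from Lemma \ref{lem:pattern}, and write $\int V=\alpha L^2$ and $\#Z=nL^2$. Set
$$
\ell^2=\frac{(n+\delta)|P|}k,\qquad s=\theta\ell ,
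$$
so that $\eps/C_1\leq\ell^2\leq C_1\eps$. A \emph{block} is a square of the grid of side $L\ell$ which is contained in $P$. Denoting the centers of the blocks by $x_j$, define
$$
v=1-u+(1-\zeta)\ell^2\sum_jV\Big(\frac{\cdot-x_j}\ell\Big).
$$
Then $v\geq0$, and $\sigma_0:=1-\Delta v$ is a nonnegative measure on $\R^2$. Since $\alpha(n+\delta)\leq(\beta+2\delta)^2/4$, we have
\begin{equation}\label{eq:cost}
\eps\int_{\{u>-\gamma\}}v\leq2(\tau+C\delta)\sqrt{\pi a}+\frac{(\beta+2\delta)^2}4a^2+o(1).
\end{equation}

\emph{Step 2: passing to point masses.} Let $X$ be the union of the squares of the grid of side $s$ which meet $\{u\geq-\gamma/2\}$. For large $k$ it lies in $\{u>-\gamma\}$. On $X$ we decompose
$$
1-\mL v=\sigma_1+\sigma_2+\sigma_3
$$
as follows. On each block, $\sigma_3=(\zeta-\lambda v)\,dx$, and $\sigma_1$ is $1-\zeta$ times the rescaled atomic measure $(1-\Delta V)\lfloor Q'$. Both vanish outside the blocks. The remainder $\sigma_2$ is carried by the copies of $Q_L\setminus Q'$ and by the part of $X$ outside the blocks. It satisfies $0\leq\sigma_2\leq\sigma_0$.

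Replace $\sigma_2$ by a quadrature on each square of side $s$. Replace $\sigma_3$ by a quadrature on each block. The latter is possible for large $k$ by Section \ref{sec:quad}, because the mean of $v$ on a block tends to zero. Put
$$
e=G*(\hat\sigma_2-\sigma_2)+G*(\hat\sigma_3-\sigma_3),\qquad\tilde u=1-v-e .
$$
In $\{u>-\gamma/2\}$ we then have
\begin{equation}\label{eq:exact}
\Delta\tilde u+f(\tilde u)=\sigma_1+\hat\sigma_2+\hat\sigma_3 .
\end{equation}
The right-hand side is a finite sum of positive point masses. Each block accounts for at most $nL^2+CL^{7/4}\theta^{-2}+21$ of them, which is at most $(n+\delta/2)L^2$ if $L$ is large. The part of $X$ outside the blocks meets $O(\eps^{-1}s^{-2})=o(k)$ squares. So the number of point masses is at most
\begin{equation}\label{eq:count}
\frac{n+\delta/2}{n+\delta}\,k+o(k).
\end{equation}

\emph{Step 3: the error.} A bar will denote the average over $B_s(x)$. We claim that
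\begin{equation}\label{eq:error}
\overline{|e|}(x)\leq\eta\,(\bar v(x)+\eps)\quad\text{for all }x\in\R^2,\qquad\text{where }\eta=\frac{C_1}{\log(1/\theta)} .
\end{equation}
Let $M(t)=\fint_{\partial B_t(x)}v-t^2/4$. Then $M'(t)=-\sigma_0(B_t(x))/2\pi t$. Moreover $-t^2/4\leq M(t)\leq\bar v(x)$ for $t\geq s$. Integrating from $r=2^js$ to $2r+\ell$, we obtain for $j\geq0$
$$
\sigma_0(B_r(x))\leq C\,\frac{\bar v(x)+r^2+\ell^2}{\log(2+\ell/r)}\leq C(1+j)4^j\,\frac{\bar v(x)+\ell^2}{\log(1/\theta)} .
$$
Since $v$ is constant outside $N_\Lambda(P)$, we also have $\sigma_2(\R^2)\leq C_1\eps^{-2}$. By Lemma \ref{lem:quad}, the contribution of $\sigma_2$ to $\overline{|e|}(x)$ is at most
$$
C\sum_{j\geq0}2^{-6j}\sigma_0(B_{2^js}(x))+C_1s^6\eps^{-2}\leq C\,\frac{\bar v(x)+\ell^2}{\log(1/\theta)}+C_1\theta^6\eps .
$$
For large $k$, the total variation of $\sigma_3$ on a block is at most $2\zeta(L\ell)^2$. The same lemma at scale $L\ell$ bounds its contribution by
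$$
C(L/\theta)^2\zeta\big((L\ell)^2+(L\ell)^6|P|\big).
$$
This is at most $\theta\eps$ if $\zeta$ is small, which proves \eqref{eq:error}. Integrating \eqref{eq:error}, and using \eqref{eq:cost} and $|N_{\Lambda+2}(P)\setminus P|\leq C_1/\eps$, we get
\begin{equation}\label{eq:L1}
\int_{N_\Lambda(P)}|e|\leq C_1\eta/\eps .
\end{equation}

By \eqref{eq:exact}, $\tilde u$ satisfies a mean value inequality at each point of $\{u\geq-\gamma/4\}$. It reads $\tilde u\leq\overline{\tilde u}+s^2/8$ if $\lambda=0$, and $\tilde u\leq\overline{\tilde u}\big/\fint_{B_s}J_0(|x|)$ if $\lambda=1$. With \eqref{eq:error}, for small $\theta$ this gives
\begin{equation}\label{eq:sup}
\tilde u\leq1-(1-\eta)\bar v+2\eta\eps\leq1+2\eta\eps\quad\text{on }\{u\geq-\gamma/4\}.
\end{equation}
In particular, if $\theta$ is small and $k$ is large, then $\tilde u<0$ on $\{-\gamma/4\leq u\leq-\gamma/8\}$.

\emph{Step 4: the domain.} Let $\Omega'=\{\tilde u>0\}\cap\{u>-\gamma/4\}$. This set lies in $\{u>-\gamma/8\}$, and $\tilde u\to-\infty$ at each point mass. So $\tilde u$ is a smooth solution near $\overline{\Omega'}$ which vanishes on $\partial\Omega'$. On $P\setminus\Omega'$ we have $v+e\geq1$. Thus \eqref{eq:cost} and \eqref{eq:L1} give
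\begin{equation}\label{eq:area}
|N_{\Lambda+1}(P)\setminus\Omega'|\leq C_1/\eps,\qquad|\Omega'|=(a+o(1))\eps^{-2}.
\end{equation}
Let $\Omega$ be a component of $\Omega'$ on which the mean of $\tilde u$ is at least its mean on $\Omega'$. By \eqref{eq:sup}, \eqref{eq:cost} and \eqref{eq:L1},
\begin{equation}\label{eq:final}
\begin{split}
\frac{1-E(\Omega)}\eps&\leq\frac1\eps\fint_{\Omega'}(v+e)+2\eta\\
&\leq2(\tau+C\delta)\sqrt{\pi/a}+\frac{(\beta+2\delta)^2}4a+C_1\eta+o(1).
\end{split}
\end{equation}

It remains to count the holes of $\Omega$, all of which lie in the convex set $N_\Lambda(P)$. Those which contain a point mass are counted by \eqref{eq:count}. A hole which meets $\{u\leq-\gamma/4\}$ contains a disk of radius $\gamma/(8\Lambda)$ disjoint from $\Omega'$. By \eqref{eq:area}, there are at most $C_1/\eps$ such holes.

Any other hole, being a component of $\R^2\setminus\Omega$, has arbitrarily small neighborhoods $O$ with $\partial O\subset\Omega$. In such a neighborhood $\tilde u$ is a smooth solution with a nonpositive interior minimum. This is impossible if $\lambda=0$. If $\lambda=1$, the minimum is negative by the strong maximum principle. So $O$ contains a component of $\{\tilde u<0\}$ with first eigenvalue $1$, and its area is at least $c$ by the Faber--Krahn inequality. For any finite family of these holes the neighborhoods may be taken disjoint. By \eqref{eq:area}, there are again at most $C_1/\eps$ of them.

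Since $1/\eps=o(k)$, the domain $\Omega$ has at most $k$ holes for large $k$. In \eqref{eq:final} we let $k\to\infty$, then $\theta\to0$, and then $\delta\to0$. \qed

\subsection{Proofs of Theorems \ref{thm:rate} and \ref{thm:shape}}
The constants $\kappa$ and $\tau$ are finite by Lemma \ref{lem:cell}. By Propositions \ref{prop:order} and \ref{prop:limsup}, the function
$$
a\mapsto2\tau\sqrt{\pi/a}+\kappa a
$$
has a positive lower bound on $(0,\infty)$. So both constants are positive. The minimum of this function is $c_*=3(\pi\kappa\tau^2)^{1/3}$, and hence $\limsup k^{1/3}(1-\mE_k)\leq c_*$.

Now let $\Omega_k$ be normalized domains with at most $k$ holes, such that $k^{1/3}(1-E(\Omega_k))$ is bounded. By \eqref{eq:twolosses} and \eqref{eq:deficit}, every subsequence has a further subsequence which satisfies the hypotheses of Proposition \ref{prop:liminf}. Along it,
$$
\lim k^{1/3}(1-E(\Omega_k))=\frac ma\geq2\tau\sqrt{\pi/a}+\kappa a\geq c_* .
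$$
This proves Theorem \ref{thm:rate}. Under the hypothesis of Theorem \ref{thm:shape}, equality holds throughout. Rescale each $\Omega_k$ to area $\pi$, and translate it so as to minimize $|\Omega_k\triangle B_1|$. By the equality case of Proposition \ref{prop:liminf}, every subsequence has a further subsequence along which both conclusions hold. So they hold along the whole sequence. \qed

\end{document}
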